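\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks]{hyperref}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dive}{\operatorname{div}}

\begin{document}

\title{The Critical Integrability of a Drift That Makes\\ Spatial Brownian Motion Self-Avoiding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brownian motion with adapted drift in $\R^3$ is a process $X(t)=B(t)+\int_0^t b(s)ds$, where $B$ is a standard Brownian motion and $b$ is progressively measurable. If $b$ is square integrable in time, then $X$ has double points, by the theorems of Girsanov and of Dvoretzky, Erd\H{o}s and Kakutani. We determine how far square integrability may be weakened in the scale $L(\log L)^a$. For $a>1/2$, we prove that $X$ has a double point in every time interval over which $|b|\log^a(e+|b|)$ is integrable. For $a\leq 1/2$, we construct a drift, adapted to $B$, such that the integral of $|b|\log^a(e+|b|)$ over $[0,\infty)$ is bounded by an arbitrarily small constant and $X$ is almost surely injective. In particular, there is a self-avoiding continuous semimartingale in $\R^3$ whose martingale part is a Brownian motion. The exponent $1/2$ comes from the Gaussian fluctuations of the Riesz transform of the occupation measure of $B$.
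\end{abstract}

\section{Introduction and Main Results}

Brownian motion with adapted drift in $\R^3$ is a stochastic process of the form
\begin{equation}\label{X}
X(t)=B(t)+\int_0^t b(s)ds,\quad t\geq 0.
\end{equation}
Here $B$ is a standard 3-dimensional Brownian motion, started from the origin, with respect to a filtration $\{\mathcal F_t, t\geq 0\}$, and $b$ is a drift in the following sense.

\begin{definition}
A drift is an $\R^3$-valued, progressively measurable process whose paths are locally integrable. The process $X$ has a double point in an interval $I$ if $X(s)=X(t)$ for two distinct $s,t\in I$. It is self-avoiding if it has no double point in $[0,\infty)$.
\end{definition}

In \cite{DEK}, Dvoretzky, Erd\H{o}s and Kakutani proved that Brownian motion has double points in dimensions two and three, and none in higher dimensions. If the paths of $b$ are locally square integrable, then Girsanov's theorem carries their result over to $X$. For less integrable drifts the law of $X$ may be singular with respect to Wiener measure, and this argument is lost.

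The general problem of deciding which perturbations preserve a given almost sure property of Brownian motion is posed, for deterministic perturbations, among the open problems in M\"orters and Peres \cite{MP}. The polarity of points in the plane was studied by Graversen \cite{G} and Le Gall \cite{LG}. The work closest to ours is that of Peres and Sousi \cite{PS}, who showed that $B+f$ has double points in $\R^3$ whenever $f$ is deterministic and $1/2$-H\"older continuous. An adapted drift differs from a deterministic one in that it can see the past of the path and steer away from it. We ask whether such a drift can remove all of the double points and, if so, how integrable it can be. We know of no earlier result on this question beyond the square integrable case. We answer it completely for the functions
\[
\Phi_a(x)=x\log^a(e+x),\quad x\geq 0,\ a\geq 0.
\]

\subsection{Self-Avoidance Result}

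\begin{theorem}\label{T:avoid}
Suppose that $0\leq a\leq 1/2$. Then, for each $\varepsilon>0$, there exists a drift $b$, progressively measurable for the filtration generated by $B$, such that with probability one
\[
\int_0^\infty\Phi_a(|b(t)|)dt\leq\varepsilon
\]
and $X$ is self-avoiding.
\end{theorem}

\noindent Since $\Phi_a(x)\geq x$, the total variation of $X-B$ over the whole half-line is at most $\varepsilon$. Thus the theorem of \cite{DEK} does not extend to semimartingales with Brownian martingale part.

\subsection{Persistence of Double Points Result}

\begin{theorem}\label{T:persist}
Suppose that $a>1/2$, and let $b$ be a drift with respect to any filtration in which $B$ is a Brownian motion. Then, with probability one, $X$ has a double point in every non-degenerate interval $I$ for which $\int_I\Phi_a(|b(t)|)dt<\infty$.
\end{theorem}

\noindent In particular, the exponent $2$ supplied by Girsanov's theorem may be replaced by any $p>1$, but not by $p=1$.

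The value $1/2$ may be explained informally as follows. For radially decreasing positive kernels, the Brownian trace in $\R^3$ has the same capacities, up to constants, as a flat square (see Pemantle, Peres and Shapiro \cite{PPS}). The effect of a small push, however, is measured by the gradient of a Newtonian potential, that is, by a Riesz transform. On a square the different scales cancel in this transform. On the Brownian trace, $L$ consecutive scales contribute an approximately Gaussian amount of order $\sqrt L$. Pushing where this amount is large lowers the density of a second path near the trace by a fixed proportion, at an $L^1$ cost of order $L^{-1/2}$ and with speeds of order $e^{CL}$. The same square root appears in the analytic capacity of the generations of the corner quarters Cantor set (see Mateu, Tolsa and Verdera \cite{MTV}). The critical case $a=1/2$ belongs to Theorem \ref{T:avoid} because a Gaussian variable is unbounded.

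\subsection{Organization of the Rest of the Paper}

Section \ref{S:occ} collects estimates for the occupation measure of $B$, together with the one result from harmonic analysis that we use. In Section \ref{S:constr}, we construct a diffusion which avoids a given Brownian path at small cost. Theorems \ref{T:avoid} and \ref{T:persist} are proven in Sections \ref{S:avoid} and \ref{S:persist}, respectively. Throughout, $\Phi=\Phi_{1/2}$. Note that $\Phi(\lambda x)\leq\lambda^2\Phi(x)$ for $\lambda\geq 1$. The letters $c$ and $C$ denote positive constants which may change from line to line, and which are absolute until Section \ref{S:persist}.

\section{Results Related to the Occupation Measure of $B$}\label{S:occ}

Let $D(x,s)$ be the open ball of center $x$ and radius $s$, let $A^s$ be the closed $s$-neighborhood of a set $A$, and let $\|\nu\|$ be the total variation of a measure $\nu$. Set $\Gamma(x)=1/(4\pi|x|)$. Fix a smooth radial probability density $\phi$ supported in $\{1/2\leq|x|\leq 1\}$, and set $\phi_r(x)=r^{-3}\phi(x/r)$ and $\Gamma_r=\Gamma*\phi_r$. Then $\Delta\Gamma_r=-\phi_r$, and $\Gamma_r=\Gamma$ outside of $D(0,r)$. For $0<r\leq R/2$, Newton's theorem gives
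\begin{equation}\label{kernel}
k_{r,R}(x):=\nabla(\Gamma_r-\Gamma_R)(x)=-\frac{q(|x|)\,x}{4\pi|x|^3},\qquad q(s)=\int_{D(0,s)}(\phi_r-\phi_R)\,dx.
\end{equation}
The function $q$ takes values in $[0,1]$, equals $1$ on $[r,R/2]$, and vanishes outside of $(r/2,R)$. The kernel $k_{r,R}$ is smooth and odd, and $|\nabla^jk_{r,R}(x)|\leq C(r+|x|)^{-2-j}$ for $j=0,1$. For a finite positive measure $\lambda$, define the truncated Wolff potential
\[
W^\lambda_{r,R}(x)=\int_r^R\left(\frac{\lambda(D(x,s))}{s^2}\right)^2\frac{ds}{s},\quad 0\leq r<R\leq\infty.
\]

The following is a special case of the lower bound of Eiderman, Nazarov and Volberg \cite{ENV} for the capacity $\gamma_{s,+}$ in terms of Wolff energy, taken with $s=2$ in $\R^3$. For kernels of homogeneity $-s$ with $0<s<1$, the link with Wolff potentials is due to Mateu, Prat and Verdera \cite{MPV}.

\begin{proposition}[\cite{ENV}]\label{P:ENV}
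Let $\lambda$ be a finite positive measure with compact support such that $W^\lambda_{0,\infty}\leq 1$ on its support. Then the support of $\lambda$ carries a positive measure $\nu$ with $\|\nu\|\geq c\|\lambda\|$ and $|\nabla\Gamma*\nu|\leq 1$ Lebesgue-a.e.
\end{proposition}

We use it in the following form.

\begin{lemma}\label{L:cap}
Let $\lambda$ be a finite positive measure carried by a bounded Borel set $A$, and suppose that $W^\lambda_{r,\infty}\leq w^2$ on $A$, where $r,w>0$. Then $A^r$ carries a positive measure $\nu$ with $\|\nu\|=c_0\|\lambda\|/w$, where $c_0>0$ is absolute, such that for all $0<s\leq R/2$,
\begin{equation}\label{nu}
|k_{s,R}*\nu|\leq 2\quad\text{and}\quad |\nabla k_{s,R}*\nu|+|(\phi_s-\phi_R)*\nu|\leq C/s\quad\text{on }\R^3.
\end{equation}
\end{lemma}

\begin{proof}
The measure $\lambda'=\phi_r*\lambda$ is supported in $A^r$. Given $x\in A^r$, choose $x'\in A$ with $|x-x'|<2r$. Then $\lambda'(D(x,s))$ is at most $\lambda(D(x',4s))$ for $s\geq r$, and at most $C(s/r)^3\lambda(D(x',4r))$ for $s<r$. Hence $W^{\lambda'}_{0,\infty}\leq C^2w^2$ on $A^r$. Apply Proposition \ref{P:ENV} to $\lambda'/(Cw)$, and scale the resulting measure down to the stated mass. The bounds \eqref{nu} follow from $k_{s,R}*\nu=(\phi_s-\phi_R)*(\nabla\Gamma*\nu)$ and $\nu=-\dive(\nabla\Gamma*\nu)$.
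\end{proof}

For the rest of this section and in Section \ref{S:constr}, let
\[
K=B([0,1])\quad\text{and}\quad\mu=\int_0^1\delta_{B(t)}\,dt.
\]
By Ciesielski and Taylor \cite{CT}, $K$ almost surely has finite Hausdorff measure for the gauge $s^2\log\log(1/s)$. In particular,
\begin{equation}\label{H2}
\mathcal H^2(K)=0\quad\text{a.s.}
\end{equation}

\begin{lemma}\label{L:sausage}
There is an almost surely finite random variable $C_\omega$ such that for all $0<s\leq 1/e$ and all Lipschitz functions $g\geq 0$,
\[
\int_{K^s}g\,dx\leq C_\omega\, s\log^{3/2}(1/s)\left(\int g\,d\mu+s\log^{1/2}(1/s)\operatorname{Lip}(g)\right).
\]
\end{lemma}

\begin{proof}
Divide $[0,1]$ into $\lceil s^{-2}\rceil$ equal intervals $I$. By L\'evy's modulus of continuity, the $s$-neighborhood of each $B(I)$ lies in a ball of diameter $d=C_\omega s\log^{1/2}(1/s)$. On this ball, $g$ exceeds the average of $g(B(\cdot))$ over $I$ by at most $d\operatorname{Lip}(g)$. Now sum over $I$ and enlarge $C_\omega$.
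\end{proof}

The next lemma says that the Riesz transform of $\mu$ is large, while its Wolff potential is not, on an evenly spread portion of $K$. It is important that $C_1$ does not depend on $M$. We write $k^1_{r,R}$ for the first component of $k_{r,R}$.

\begin{lemma}\label{L:good}
There is an absolute constant $C_1$, and for each $M\geq 1$ there are $p_M>0$ and $L_M\geq 1$, with the following property. Let $0<h\leq 1$ and $L\geq L_M$, and set $R=he^{-L}$, $r=he^{-2L}$ and $S=k^1_{r,R}*\mu$. Then, with probability at least $1-Ce^{-L/6}$, there is a Borel set $A\subset K$ such that
\begin{enumerate}
\item $S\geq M\sqrt L$ on $A^r$,
\item $W^\mu_{r,4R}\leq C_1L$ on $A$,
\item $\int_Af\,d\mu\geq p_M\int f\,d\mu-e^{-L/6}$ for all $f:\R^3\to[0,1]$ with $\operatorname{Lip}(f)\leq 1/h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $B$ to a two-sided Brownian motion, let $\hat\mu=\int_{\R}\delta_{B(t)}dt$, and set $\hat S=k^1_{r,R}*\hat\mu(0)$ and $\hat W=W^{\hat\mu}_{r,4R}(0)$. The variable $\hat\mu(D(0,s))/s^2$ has a finite second moment which does not depend on $s$. We may therefore fix $C_1$ such that $P(\hat W\leq C_1L)\geq 1/2$ for all $L\geq 1$.

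If $W^\mu_{r,4R}(x)\leq C_1L$ and $|y-x|\leq 2r$, then by the Cauchy--Schwarz inequality,
\[
|S(y)-S(x)|\leq\int_{D(x,2R)}\frac{Cr\,\mu(dz)}{(r+|x-z|)^3}\leq C\int_r^{4R}\frac rs\cdot\frac{\mu(D(x,s))}{s^2}\frac{ds}{s}\leq C_2\sqrt L.
\]
Hence, with $M'=M+C_2$, properties 1 and 2 hold for
\[
A=\{x\in K: S(x)\geq M'\sqrt L,\ W^\mu_{r,4R}(x)\leq C_1L\}.
\]

We next show that $p:=P(\hat S\geq M'\sqrt L,\ \hat W\leq C_1L)$ is bounded away from zero as $L\to\infty$. By scaling, $p$ does not depend on $h$. Consider one of the two independent halves of $B$, from the time at which it first reaches radius $r/2$, and run it with the clock $u=\int|B|^{-2}dt$. By the skew product representation (see Section 7.15 of \cite{IM}), $\log|B|$ becomes a Brownian motion with drift $1/2$, and $B/|B|$ becomes a stationary Brownian motion $\Theta$ on the unit sphere which is independent of the entire process $|B|$. By \eqref{kernel}, this half contributes $(4\pi)^{-1}\int q(|B|)\Theta_1\,du$ to $\hat S$.

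Let $u_1$ be the last clock time at which $|B|=r$, and $u_2$ the first at which $|B|=R/2$. These depend only on $|B|$, and $(u_2-u_1)/L\to 2$ in probability. Moreover, $q(|B|)=1$ on $[u_1,u_2]$, and the clock time spent outside of $[u_1,u_2]$ with $q(|B|)\neq 0$ is bounded in probability. By It\^o's formula, $\int_0^u\Theta_1\,du'$ differs by at most $2$ from a continuous martingale with quadratic variation $\int_0^u(1-\Theta_1^2)du'\sim 2u/3$, and so it satisfies a central limit theorem. It follows that the conditional law of $\hat S/\sqrt L$, given the two radial processes, converges in probability to the law of a non-degenerate centered Gaussian variable $G$. Since $\hat W$ is a function of the radial processes, $\liminf_{L\to\infty}p\geq P(G\geq M')/2$. Thus $p\geq p_M>0$ for $L\geq L_M$.

It remains to prove property 3. Let $\tau=R^2e^{2L/3}$. Let $\xi(t)$ be the indicator of the event defining $p$, computed with the occupation measure of $\{B(t+u)-B(t),|u|\leq\tau\}$ in place of $\hat\mu$. The probability that Brownian motion visits $D(0,4R)$ after time $\tau$ is at most $E[4R/|B(\tau)|]\leq Ce^{-L/3}$. Since also $\tau\leq e^{-L/3}$, we obtain
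\[
|E\xi(t)-p|+E\int_0^1|\xi(t)-1_A(B(t))|dt\leq Ce^{-L/3}.
\]
Divide $[0,1]$ into equal intervals $I$, with left endpoints $t_I$, whose length is between $\tau'/2$ and $\tau'$, where $\tau'=\tau e^{2L/3}=h^2e^{-2L/3}$. For each $f$ as in property 3,
\[
\left|\int_Af\,d\mu-p\int f\,d\mu\right|\leq\int_0^1|\xi(t)-1_A(B(t))|dt+\sum_I\left|\int_I(\xi(t)-p)dt\right|+\sum_I\int_I\frac{|B(t)-B(t_I)|}{h}dt.
\]
The right-hand side does not involve $f$. Since $\xi(s)$ and $\xi(t)$ are independent when $|s-t|>2\tau$, the variance of $\int_I\xi\,dt$ is at most $4\tau|I|$. Each of the three terms therefore has expectation at most $Ce^{-L/3}$, and Markov's inequality completes the proof.
\end{proof}

\section{Construction of a Diffusion Which Avoids a Brownian Path}\label{S:constr}

For $\beta\in C_c^\infty(\R^3;\R^3)$, let $P^\beta_x$ be the law of the diffusion $Z$ with generator $\frac12\Delta+\beta\cdot\nabla$ started from $x$.

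\begin{definition}
A compact set $H\subset\R^3$ is avoidable if for all $\varepsilon,T>0$, there exist $\beta\in C_c^\infty(\R^3;\R^3)$ and an open set $U\supset H$ such that
\begin{equation}\label{avoidable}
\int_{\R^3}P^\beta_x\left(Z([0,T])\cap U\neq\emptyset\ \text{ or }\int_0^T\Phi(|\beta(Z(t))|)dt\geq\varepsilon\right)dx\leq\varepsilon.
\end{equation}
\end{definition}

The purpose of this section is to prove the following.

\begin{theorem}\label{T:path}
For each $s>0$, the set $B([0,s])$ is almost surely avoidable.
\end{theorem}

By Brownian scaling and the inequality $\Phi(\lambda x)\leq\lambda^2\Phi(x)$, dilations preserve avoidability. It therefore suffices to treat $K=B([0,1])$. We specify $\beta$ through an invariant density. If $\rho>0$ and $\Delta\rho=\dive F$, then $\rho\,dx$ is invariant for $\beta=F/(2\rho)$. In Section \ref{S:lower}, we make $\rho$ small on average over $K$. In Section \ref{S:barrier}, we add a barrier around $K$, which by then is cheap.

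\subsection{Lowering the Density on $K$}\label{S:lower}

\begin{proposition}\label{P:lower}
Almost surely, for each $\theta>0$ there are arbitrarily large $\ell$ for which one can find a smooth function $\rho>0$ and a smooth vector field $F$ such that $\rho-1$ and $F$ are supported in $K^\theta$, $\Delta\rho=\dive F$, and
\begin{equation}\label{lower}
\int\rho\,\Phi(|F|/\rho)dx\leq\theta,\qquad\int\rho\,d\mu\leq\ell^{-3},\qquad\rho+\rho^{-1}+|\nabla\rho|+|F|\leq e^{6\ell}.
\end{equation}
\end{proposition}

We first treat a single block of scales.

\begin{lemma}\label{L:block}
For each $M\geq 1$ there is an $\eta_M\in(0,1)$ such that the following holds for all $L$ exceeding a constant depending only on $M$. Let $0<h\leq 1$ and $r=he^{-2L}$, and suppose that the event of Lemma \ref{L:good} occurs. Let $\rho$ be any smooth function with $e^{-\sqrt L}\leq\rho\leq e^{\sqrt L}$ and $|\nabla\rho|\leq\rho/h$. Then there are a smooth function $v$ and a smooth vector field $F$, supported in $K^h$, such that $\Delta v=\dive F$,
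\begin{equation}\label{pointwise}
|v|+r|\nabla v|+r|F|\leq\rho/4,
\end{equation}
and
\begin{equation}\label{gain}
-\int v\,d\mu\geq\max\left\{\eta_M\int\rho\,d\mu,\ \frac{M\sqrt L}{2}\int|F|dx\right\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $R$, $S$ and $A$ be as in Lemma \ref{L:good}, and partition $\R^3$ into cubes $Q$ of side $R$. Let $\lambda_Q$ be the restriction of $\mu$ to $A\cap Q$. Since $Q$ has diameter less than $2R$, we have $W^{\lambda_Q}_{r,\infty}\leq CW^\mu_{r,4R}\leq CL$ on $A\cap Q$. Lemma \ref{L:cap} provides measures $\nu_Q$ on $(A\cap Q)^r$ which satisfy \eqref{nu} and $\|\nu_Q\|=c\,\mu(A\cap Q)/\sqrt L$. Let $\rho_Q$ be the value of $\rho$ at the center of $Q$, and for a small absolute constant $\epsilon_0>0$ set
\[
\sigma=\epsilon_0\sum_Q\rho_Q\nu_Q,\qquad v=k^1_{r,R}*\sigma,\qquad F=\big((\phi_R-\phi_r)*\sigma,\,0,\,0\big).
\]
Then $\Delta v=\dive F$, and $v$ and $F$ are supported in $K^{2R}\subset K^h$.

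Only the cubes within distance $2R$ of $x$ contribute to $v$, $\nabla v$ and $F$ at $x$. Their number is bounded, and they satisfy $\rho(x)/2\leq\rho_Q\leq 2\rho(x)$ for large $L$, because $|\nabla\log\rho|\leq e^{-L}/R$. Thus \eqref{pointwise} follows from \eqref{nu} if $\epsilon_0$ is small enough.

Next, let $m=\int\rho\,d\mu$, and note that $m\geq e^{-\sqrt L}$. Property 3 of Lemma \ref{L:good}, applied to $e^{-\sqrt L}\rho$, gives
\[
\int_A\rho\,d\mu\geq p_Mm-e^{\sqrt L-L/6}\geq p_Mm/2
\]
for large $L$. Hence $\|\sigma\|\geq cp_Mm/\sqrt L$. Since the kernel is odd and $\sigma$ is carried by $A^r$,
\[
-\int v\,d\mu=\int S\,d\sigma\geq M\sqrt L\,\|\sigma\|.
\]
Together with $\int|F|dx\leq 2\|\sigma\|$, this proves \eqref{gain}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:lower}]
Fix an integer $M\geq 1$, and choose $N_1$ such that $(1-\eta_M)^{N_1}\leq 1/M$. For a large integer $n$, let
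\[
\ell=3^{N_1}n,\qquad N_2=\lceil 3\eta_1^{-1}\log\ell\rceil,\qquad N=N_1+N_2.
\]
Define deterministic scales $r_j=e^{-\ell_j}$ by $\ell_0=n$ and $\ell_j=\ell_{j-1}+2L_j$, where
\[
(L_j,M_j)=\begin{cases}(\ell_{j-1},M),&1\leq j\leq N_1,\\ (\ell/i^2,1),&j=N_1+i,\ 1\leq i\leq N_2.\end{cases}
\]
Thus $\ell_j=3L_j$ for $1\leq j\leq N_1$, $\ell_{N_1}=\ell$, and $\ell_N\leq 5\ell$. As $n\to\infty$ with $M$ fixed, $N=O(\log n)$ while $\min_jL_j\geq n/\log^3n$. Hence the events of Lemma \ref{L:good} with parameters $(h,L,M)=(r_{j-1},L_j,M_j)$ all occur with probability tending to one. Almost surely, for each $M$, they therefore all occur for infinitely many $n$. Take such an $n$, so large that Lemma \ref{L:block} applies to every block and $2^N\leq\exp(\min_j\sqrt{L_j})$.

Starting from $\rho_0=1$, let $(v_j,F_j)$ be given by Lemma \ref{L:block} for $\rho_{j-1}$, and set $\rho_j=\rho_{j-1}+v_j$. By \eqref{pointwise} and induction,
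\[
2^{-j}\leq\rho_j\leq 2^j\quad\text{and}\quad|\nabla\rho_j|\leq(e^{-2L_j}+1/4)\rho_{j-1}/r_j\leq\rho_j/r_j,
\]
and so the hypotheses of the lemma hold at every step. Set $\rho=\rho_N$ and $F=\sum_jF_j$. Then $\Delta\rho=\dive F$, and for large $n$ the support condition and the last bound in \eqref{lower} hold. Let $m_j=\int\rho_jd\mu>0$. By \eqref{gain}, $m_{N_1+i}\leq(1-\eta_1)^i/M$ for $0\leq i\leq N_2$. In particular, $m_N\leq\ell^{-3}$.

It remains to bound the cost. For $x_1,\dots,x_N\geq 0$, the terms that are at least $1/(2N)$ times the sum make up at least half of it, so that
\[
\Phi\Big(\sum_jx_j\Big)\leq 2\sum_jx_j\log^{1/2}(e+2Nx_j).
\]
Take $x_j=|F_j|/\rho\leq 4^Ne^{\ell_j}$. For large $n$, we obtain from \eqref{gain} that
\begin{align*}
\int\rho\,\Phi(|F|/\rho)dx&\leq C\sum_{j=1}^N\sqrt{\ell_j}\int|F_j|dx\leq C\sum_{j=1}^N\sqrt{\frac{\ell_j}{L_j}}\,\frac{m_{j-1}-m_j}{M_j}\\
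&\leq\frac CM\sum_{j=1}^{N_1}(m_{j-1}-m_j)+\frac CM\sum_{i\geq 1}i(1-\eta_1)^{i-1}\leq\frac CM.
\end{align*}
Since $\eta_1$ is absolute, so is the last constant $C$. Choosing $M\geq C/\theta$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{T:path}}\label{S:barrier}

\begin{proof}[Proof of Theorem \ref{T:path}]
Fix a path for which \eqref{H2}, Lemma \ref{L:sausage} and Proposition \ref{P:lower} hold, and let $\varepsilon,T,\theta>0$. Take $\ell$, $\rho$ and $F$ from Proposition \ref{P:lower}, and set $s_0=e^{-7\ell}$. We assume that $\ell$ is so large that $2s_0\leq\min\{\theta,1/e\}$. Write $d(x)=\dist(x,K)$, and for a $\delta\in(0,s_0]$ to be chosen below, let
\[
\chi_0=\max\{\delta,\min\{d,s_0\}\}/s_0\quad\text{and}\quad\chi=\phi_\delta*\chi_0.
\]
Then $\chi_0/2\leq\chi\leq 2\chi_0$, $|\nabla\chi|\leq 1/s_0$, and $\chi=1$ outside of $K^{2s_0}$. Define
\[
\rho^*=\rho\chi,\qquad F^*=F+\nabla(\rho^*-\rho),\qquad\beta=F^*/(2\rho^*).
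\]
We have $\beta\in C_c^\infty(\R^3;\R^3)$ and $\Delta\rho^*=\dive F^*$. Hence $Z$ is stationary under the $\sigma$-finite measure $\mathbb P=\int\rho^*(x)P_x^\beta\,dx$.

We first bound the cost, uniformly in $\delta$. Outside of $K^{2s_0}$, the pair $(\rho^*,F^*)$ equals $(\rho,F)$. The set $K$ is Lebesgue null. On the shell $E_i=\{2^{-i}s_0<d\leq 2^{1-i}s_0\}$, $i\geq 0$, we have
\[
|F^*|\leq g:=\rho/s_0+e^{6\ell}\quad\text{and}\quad\rho^*\geq 2^{-i-1}e^{-6\ell},
\]
and so $\log(e+|\beta|)\leq C(\ell+i)$ there. By Lemma \ref{L:sausage} and \eqref{lower},
\[
\int_{E_i}g\,dx\leq CC_\omega 2^{-i}(\ell+i)^{3/2}\big(\ell^{-3}+(\ell+i)^{1/2}e^{-\ell}\big).
\]
Multiplying by $C(\ell+i)^{1/2}$ and summing over $i$, we find that for $\ell$ large,
\begin{equation}\label{cost}
\int\rho^*\Phi(|\beta|)dx\leq\theta+CC_\omega/\ell\leq 2\theta.
\end{equation}
From now on $\ell$ is fixed.

We next bound the chance of coming near $K$, using the forward and backward martingale decomposition of Lyons and Zheng \cite{LZ}. Let $J=\nabla\rho^*-F^*=\nabla\rho-F$, so that $|J|\leq e^{6\ell}$. Under $\mathbb P$, the reversed process $Z(T-\cdot)$ is the stationary diffusion with drift $\nabla\rho^*/\rho^*-\beta=\beta+J/\rho^*$. For $f\in C_c^\infty(\R^3)$, apply It\^o's formula in both directions of time and subtract. For $0\leq t\leq T$, this gives
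\[
2\big(f(Z(t))-f(Z(0))\big)=\mathcal M(t)-\hat{\mathcal M}(T)+\hat{\mathcal M}(T-t)-\int_0^t\frac{J\cdot\nabla f}{\rho^*}(Z(s))ds,
\]
where $\mathcal M$ and $\hat{\mathcal M}$ are martingales for the forward and reversed processes, each with second moment $T\int|\nabla f|^2\rho^*dx$ at time $T$. If $f=1$ on $U$, then the inequalities of Doob and Markov yield
\begin{equation}\label{hit}
\mathbb P\big(Z([0,T])\cap U\neq\emptyset\big)\leq C(1+T)\int\Big((f^2+|\nabla f|^2)\rho^*+|J||\nabla f|\Big)dx.
\end{equation}

By \eqref{H2}, $K$ is contained in a finite union $U$ of balls $D(x_i,s_i)$, $i\geq 1$, with $x_i\in K$, $s_i\leq s_0$, and $\sum_{i\geq1}s_i^2$ as small as we like. Take $\delta=\min_is_i$. Let $f_i:\R^3\to[0,1]$ be $1/s_i$-Lipschitz, equal to $1$ on $D(x_i,2s_i)$ and equal to $0$ outside of $D(x_i,3s_i)$, and set $f=\phi_\delta*\max_if_i$. Then $f=1$ on $U$, and
\[
f^2\leq\sum_{i\geq1}1_{D(x_i,4s_i)},\qquad|\nabla f|^j\leq\sum_{i\geq1}s_i^{-j}1_{D(x_i,4s_i)},\quad j=1,2.
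\]
On $D(x_i,4s_i)$ we have $\rho^*\leq 8e^{6\ell}s_i/s_0$. The right-hand side of \eqref{hit} is therefore at most $C(1+T)e^{13\ell}\sum_{i\geq1}s_i^2$, and we choose the cover so that this is at most $\theta$.

Finally, $\rho^*=1$ outside of $K^\theta$. By stationarity, \eqref{cost} and Markov's inequality, the left-hand side of \eqref{avoidable} is at most
\[
\operatorname{Leb}(K^\theta)+\theta+2T\theta/\varepsilon,
\]
which is less than $\varepsilon$ for small $\theta$.
\end{proof}

\section{Proof of Theorem \ref{T:avoid}}\label{S:avoid}

We remove the double points one pair of time intervals at a time. Let $\mathbb W$ denote Wiener measure on $C([0,\infty),\R^3)$, equipped with its canonical filtration.

\begin{lemma}\label{L:step}
Let $0<s<t<T$ and $\varepsilon>0$. There is a bounded, progressively measurable functional $\alpha(u,w)$, vanishing for $u\notin[t,T]$, such that $\int\Phi(|\alpha(u,w)|)du\leq\varepsilon$ for every path $w$, and such that $w'=w+\int_0^\cdot\alpha(u,w)du$ satisfies
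\[
\mathbb W\big(w'([0,s])\cap w'([t,T])\neq\emptyset\big)\leq\varepsilon.
\]
\end{lemma}

\begin{proof}
Let $0<\varepsilon'\leq\varepsilon$, and consider all pairs $(\beta,U)$ which satisfy \eqref{avoidable} with $\varepsilon'$ and $T$. The sets $\{w:w([0,s])\subset U\}$ are open in a separable metric space, and by Theorem \ref{T:path} their union has full measure. Hence there are finitely many pairs $(\beta_i,U_i)$, $i\leq n$, such that $w([0,s])$ lies in some $U_i$ with probability at least $1-\varepsilon'$.

If there is no such $i$, set $\alpha=0$. Otherwise take the least one, and let $z$ be the solution of
\[
z(u)=w(u)+\int_t^u\beta_i(z(u'))du',\quad t\leq u\leq T.
\]
Set $\alpha(u,w)=\beta_i(z(u))$ from time $t$ until either time $T$ is reached or $\int_t^u\Phi(|\beta_i(z)|)du'$ reaches $\varepsilon'$, and set $\alpha=0$ at all other times.

Given $w$ on $[0,s]$, the process $z$ is a diffusion with drift $\beta_i$ whose initial point has a density bounded by $(t-s)^{-3/2}$. By \eqref{avoidable}, outside of an event of conditional probability at most $(t-s)^{-3/2}\varepsilon'$, we have $w'=z$ on $[t,T]$ and $z$ does not enter $U_i\supset w'([0,s])$. It suffices to take $\varepsilon'$ small.
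\end{proof}

\begin{proof}[Proof of Theorem \ref{T:avoid}]
Since $\Phi_a\leq\Phi$, we may assume that $a=1/2$. Let $\{(s_j,t_j,T_j),j\geq 1\}$ be a sequence in which every triple of rationals $0<s<t<T$ appears infinitely often. We construct processes $X^j$ and constants $\varepsilon_j,\delta_j>0$ by induction, starting from $X^0=B$. Each $X^j$ will be of the form \eqref{X}, with a bounded drift which is adapted to $B$ and vanishes after a deterministic time.

Suppose that $X^{j-1}$ has been constructed. By Girsanov's theorem, its law is absolutely continuous with respect to $\mathbb W$. We may therefore choose
\[
0<\varepsilon_j\leq 8^{-j}\min\{\varepsilon,\delta_1,\dots,\delta_{j-1}\}
\]
such that $\mathbb W(E)\leq\varepsilon_j$ implies $P(X^{j-1}\in E)\leq 2^{-j}$. Let $\alpha_j$ be given by Lemma \ref{L:step} for $(s_j,t_j,T_j)$ and $\varepsilon_j$, and set
\[
b_j(u)=\alpha_j(u,X^{j-1}),\qquad X^j=X^{j-1}+\int_0^\cdot b_j(u)du.
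\]
The compact sets $X^j([0,s_j])$ and $X^j([t_j,T_j])$ are disjoint with probability at least $1-2^{-j}$. Choose $\delta_j>0$ such that their distance exceeds $2\delta_j$ with probability at least $1-2^{1-j}$.

Since $\sum_jx_j\leq\sup_j2^jx_j$ for non-negative $x_j$, we have
\[
\int_0^\infty\Phi\Big(\sum_j|b_j|\Big)du\leq\sum_j4^j\int_0^\infty\Phi(|b_j|)du\leq\varepsilon.
\]
Let $b=\sum_jb_j$ where the series converges absolutely, and $b=0$ elsewhere. This is a drift with the required bound. The corresponding process $X$ satisfies $\sup_t|X(t)-X^j(t)|\leq\sum_{i>j}\varepsilon_i\leq\delta_j$. By the Borel--Cantelli lemma, almost surely $X([0,s_j])\cap X([t_j,T_j])=\emptyset$ for all large $j$, and hence for every rational triple. Thus $X$ is self-avoiding.
\end{proof}

\section{Proof of Theorem \ref{T:persist}}\label{S:persist}

Fix $a>1/2$, and let $r_m=\exp(-2^m)$ for $m\geq 0$. Only the joint law of $B$ and $X$ matters in this section. We may therefore work on the canonical space of this pair, with $b$ the left derivative of $X-B$ where it exists and zero elsewhere, so that regular conditional probabilities are available.

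We first show that a set which carries a measure resembling a Brownian occupation measure cannot be avoided cheaply. The weak type estimate in the proof is the elementary direction of the duality of Davie and {\O}ksendal \cite{DO}.

\begin{proposition}\label{P:hit}
For each $\Lambda\geq 1$ there are $T,\varepsilon,c_*>0$ with the following property. Let $H$ be a compact subset of $\{|z|\leq\Lambda\}$ which carries a positive measure $\lambda$ such that $1/2\leq\|\lambda\|\leq 1$ and
\begin{equation}\label{wolff}
W^\lambda_{r_m,\infty}(z)\leq\Lambda m^22^m\quad\text{for all }m\geq 1
\end{equation}
at $\lambda$-a.e.\ $z$. Let $|x|\leq\Lambda$, and let $b$ be a drift with $\int_0^T\Phi_a(|b|)dt\leq\varepsilon$ a.s. Then $Z=x+X$ hits $H$ during $[0,T]$ with probability at least $c_*$.
\end{proposition}

\begin{proof}
In this proof, constants depend on $a$ and $\Lambda$ only. We assume that $\varepsilon\leq 1$ and $x\notin H$. If $z$ satisfies \eqref{wolff} and $r_m\leq s\leq r_{m-1}$, then $\lambda(D(z,s))\leq Cm2^{m/2}s^2\leq Cs^{3/2}$. It follows that
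\begin{equation}\label{growth}
\lambda(D(y,s))\leq Cs^{3/2}\quad\text{and}\quad\Gamma*\lambda(y)\leq C/(1+|y|),\qquad y\in\R^3,\ s>0.
\end{equation}
Let $0<\delta<\dist(x,H)$, and let $\tau$ be the minimum of $T$ and the hitting time of $H^\delta$ by $Z$. For $z\in H$, It\^o's formula gives
\begin{equation}\label{ito}
E\,\Gamma(Z(\tau)-z)=\Gamma(x-z)+V(z),\qquad V(z)=E\int_0^\tau\nabla\Gamma(Z(t)-z)\cdot b(t)dt.
\end{equation}
Let $k_m=k_{r_m,r_{m-1}}$ and $n\geq 1$. Outside of $D(0,\delta)$ we have $\nabla\Gamma=\nabla\Gamma_{r_n}+\sum_{m>n}k_m$, with finitely many non-zero terms. Accordingly, write
\[
V=V_0+\sum_{m>n}(V_m'+V_m'').
\]
Here $V_0$ is the contribution of $\nabla\Gamma_{r_n}$, $V_m'$ is that of $k_m$ at the times when $|b|\leq r_{m-1}^{-1/4}$, and $V_m''$ is that of $k_m$ at the remaining times. Clearly $|V_0|\leq C\varepsilon r_n^{-2}$.

Consider $V_m'$, and write $R=r_{m-1}$. The function $g=|k_m|*\lambda$ is Lipschitz with compact support, and so $u=\Gamma*g$ is $C^2$ with $\Delta u=-g$. We have $\int|k_m|dy\leq CR$ and $(|\nabla\Gamma|*|k_m|)(y)\leq C\min\{|y|^{-1},R|y|^{-2}\}$. By \eqref{growth}, $0\leq u\leq CR$ and $|\nabla u|\leq CR^{1/2}$. It\^o's formula for $u(Z)$ now gives $E\int_0^Tg(Z(t))dt\leq CR^{1/2}$, and hence
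\begin{equation}\label{slow}
\int|V_m'|d\lambda\leq Cr_{m-1}^{1/4}.
\end{equation}

Next, $V_m''(z)=\int k_m(y-z)\cdot F_m(dy)$, where the vector measure
\[
F_m=E\int_0^\tau b(t)1\{|b(t)|>r_{m-1}^{-1/4}\}\,\delta_{Z(t)}\,dt
\]
satisfies $\|F_m\|\leq C\varepsilon 2^{-am}$. This formula defines $V_m''$ on all of $\R^3$, with Lipschitz constant at most $Cr_m^{-3}\|F_m\|$. Given $\kappa>0$, let $A$ be the set of $z\in H$ which satisfy \eqref{wolff} and $V_m''(z)>\kappa$. Apply Lemma \ref{L:cap} to the restriction of $\lambda$ to $A$, with $r=r_{m+2}=r_m^4$ and $w^2=\Lambda(m+2)^22^{m+2}$. We have $V_m''\geq\kappa-Cr_m\|F_m\|$ on the support of the resulting measure $\nu$, and so by \eqref{nu},
\[
(\kappa-Cr_m\|F_m\|)\|\nu\|\leq\int V_m''d\nu=\int(k_m*\nu)\cdot dF_m\leq 2\|F_m\|.
\]
Since $\|\nu\|=c_0\lambda(A)/w\leq c_0$, this implies that $\kappa\lambda(A)\leq Cw\|F_m\|$. The same argument applies to $-V_m''$. Taking $\kappa=\sqrt\varepsilon/m^2$, we obtain
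\[
\sum_{m>n}\lambda\big(|V_m''|>\sqrt\varepsilon/m^2\big)\leq C\sqrt\varepsilon\sum_{m\geq 1}m^32^{(1/2-a)m}.
\]
The series converges because $a>1/2$. Thus, for small $\varepsilon$, there is a restriction $\lambda'$ of $\lambda$ with $\|\lambda'\|\geq 1/4$ such that $\sum_{m>n}|V_m''|\leq\sqrt\varepsilon$ holds $\lambda'$-a.e.

Now integrate \eqref{ito} against $\lambda'$. Since $\Gamma*\lambda'(x)\geq 3c_1$, where $c_1=1/(96\pi\Lambda)$, it follows using \eqref{slow} that
\[
E\big[\Gamma*\lambda(Z(\tau))\big]\geq 3c_1-C\sum_{m>n}r_{m-1}^{1/4}-C\varepsilon r_n^{-2}-\sqrt\varepsilon.
\]
Choose first $n$ and then $\varepsilon$ so that the right-hand side is at least $2c_1$. These choices do not depend on $T$ or $\delta$. By \eqref{growth} and the bound $|Z(T)-B(T)|\leq\Lambda+1$, we may choose $T$, depending only on $a$ and $\Lambda$, such that $E[\Gamma*\lambda(Z(T))]\leq c_1$. Using \eqref{growth} once more, we conclude that $P(\tau<T)\geq c_1/C$. Letting $\delta\downarrow 0$ completes the proof.
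\end{proof}

The drift also acts on the piece of the path that is to be hit. The next lemma deals with this by showing that, at most times, $X$ agrees with a process whose drift is bounded.

\begin{lemma}\label{L:double}
There are $T'>2$ and $\varepsilon,c'>0$, depending only on $a$, such that whenever $\int_0^{T'}\Phi_a(|b|)dt\leq\varepsilon$ a.s.,
\[
P\big(X([0,1])\cap X([2,T'])\neq\emptyset\big)\geq c'.
\]
\end{lemma}

\begin{proof}
Assume that $\varepsilon\leq 1/12$. For a continuous, non-decreasing, adapted process $G$ with $G(0)=0$, let
\[
\tilde G(t)=\min_{0\leq s\leq t}\big(G(s)+t-s\big).
\]
This process is adapted, non-decreasing and $1$-Lipschitz. It satisfies $\tilde G\leq G$ and has slope $1$ on the open set $\{\tilde G<G\}$. The part of this set in $[0,1]$ therefore has measure at most $G(1)$. Apply this operation to the integrals of the positive and negative parts of the three components of $b$. We obtain a process $Y$ of the form \eqref{X}, with drift bounded by $\sqrt3$, which equals $X$ on a subset of $[0,1]$ of measure at least $1-3\varepsilon\geq 3/4$.

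For a path $y$ with occupation measure $\mu_y$ over $[0,1]$, let
\[
\Xi(t,y)=\sum_{m\geq 1}m^{-2}2^{-m}W^{\mu_y}_{r_m,\infty}(y(t)).
\]
Since $E[\mu_B(D(B(t),s))^2]\leq\min\{Cs^4,1\}$, we have $E\int_0^1\Xi(t,B)dt\leq C$. By Girsanov's theorem and the Cauchy--Schwarz inequality, $P(Y\in E)\leq CP(B\in E)^{1/2}$ for events $E$ depending on the path over $[0,1]$. Hence there is an absolute $\Lambda\geq 1$ such that the event
\[
\int_0^1\Xi(t,Y)dt\leq\Lambda/4\quad\text{and}\quad\sup_{t\leq 2}|B(t)|\leq\Lambda-1
\]
has probability at least $1/2$.

On this event, $\{t\in[0,1]:Y(t)=X(t),\ \Xi(t,Y)\leq\Lambda\}$ has measure at least $1/2$. Let $\lambda$ be the image under $X$ of Lebesgue measure on this set. Then $\lambda\leq\mu_Y$, and so $\lambda$ satisfies \eqref{wolff}. Condition on $\mathcal F_2$ and apply Proposition \ref{P:hit} with $H=X([0,1])$ and $x=X(2)$. The result follows with $T'=T+2$ and $c'=c_*/2$.
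\end{proof}

\begin{proof}[Proof of Theorem \ref{T:persist}]
It suffices to consider a fixed bounded interval $I$ with rational endpoints. Divide $I$ into $n$ equal intervals $I_j=[t_j,t_j+h^2T']$, where $h^2=|I|/(nT')\leq 1$. For each $j$, the process
\[
h^{-1}\big(X(t_j+h^2t)-X(t_j)\big),\quad 0\leq t\leq T',
\]
is of the form \eqref{X}, with drift $hb(t_j+h^2t)$. Its cost satisfies
\begin{equation}\label{scaled}
\int_0^{T'}\Phi_a(h|b(t_j+h^2t)|)dt\leq h^{-1}\int_{I_j}\Phi_a(|b|)dt.
\end{equation}
Let $X_j$ be the process obtained by switching this drift off once its cost reaches the $\varepsilon$ of Lemma \ref{L:double}, and let $E_j$ be the event that $X_j([0,1])$ meets $X_j([2,T'])$. Then $E_j$ is determined by the end of $I_j$, and $P(E_j|\mathcal F_{t_j})\geq c'$. The sum $\sum_j(1_{E_j}-P(E_j|\mathcal F_{t_j}))$ has orthogonal terms, and hence variance at most $n$. Thus, with probability tending to one as $n\to\infty$, at least $c'n/2$ of the events $E_j$ occur.

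On the other hand, by \eqref{scaled}, the number of $j$ for which the drift is switched off is at most $(h\varepsilon)^{-1}\int_I\Phi_a(|b|)dt$. This is $O(\sqrt n)$ on the event that the integral is finite. Almost surely on that event, there are therefore $n$ and $j$ such that $E_j$ occurs and the drift of $X_j$ is not switched off. Then $X$ has a double point in $I_j$.
\end{proof}

\end{document}
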